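\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cp}{\smallsmile}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vL}{\varLambda}
\newcommand{\vP}{\varPsi}
\newcommand{\vG}{\varGamma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Residues in a single chart and\\ the general coincidence point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
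\maketitle

\paragraph{Abstract\,:} We give a short proof of the coincidence point theorem of Bisi, Bracci, Izawa and Suwa, including its explicit local terms and the residue theorem behind it. One lemma, proved by excision in a single chart, determines a cohomology class near a point of its support from its Alexander dual. Applied to a graph it gives the coincidence index, and applied to a coincidence component it gives the local homology class. No Thom isomorphism, tubular neighborhood or triangulation is needed, so the proof also covers continuous maps of topological manifolds.

\section*{Introduction}

For two maps $f,g:M\to N$ between compact oriented manifolds of equal dimension, the formula of S. Lefschetz \cite{L} counts the solutions of $f(x)=g(x)$ by an alternating sum of traces. Bisi, Bracci, Izawa and Suwa \cite{BBIS} extended it to $C^\infty$ manifolds of dimensions $m\ge n$ and to non-isolated coincidences. Their result has three parts. A global class in $H_{m-n}(M)$ is the sum of local classes carried by the components of the coincidence set. On a component which is an oriented $(m-n)$-manifold, the local class is given by the degree of $g-f$ on a transverse ball. For $m=n$, the global class is the Lefschetz number. They deduce the first part from a residue theorem for currents. We prove all of these statements here (Theorems \ref{residue}, \ref{main} and \ref{lef}).

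Most of the work lies in the second part. In \cite{BBIS} the Alexander dual of the graph of $g$ is identified, through a tubular neighborhood, with the Thom class of the normal bundle, which is then represented by an explicit \v Cech-de~Rham cocycle. A non-isolated component requires a second tubular neighborhood and integration along its fibers; a topological alternative based on \cite{Su} is also mentioned there. Brasselet and Suwa \cite{BS} later refined the local formulas by means of triangulations and dual cells, again using the \v Cech-de~Rham Thom class. The textbook proofs for $m=n$ (\cite{GHV}, \cite{V}) start from a Thom class of the diagonal which is prescribed fiber by fiber. Thus each of these proofs has to construct a class with known local behavior and then compare it with a class given by duality.

We work with the dual class only. In a chart which straightens a submanifold $K$, a class supported on $K$, of degree equal to the codimension, is a multiple of a standard class. The only question is the constant. To find it we note that a small transverse disk becomes a closed set once its rim is removed from the ambient manifold. It therefore defines a cohomology class on a neighborhood of \emph{all} of $K$, and one cup product with this class gives the constant (Lemma \ref{key}). This replaces the construction of the Thom class, the comparison with duality and the integration along the fibers. Apart from the formal properties of singular cohomology, we quote only the K\"unneth formula and the two dualities by which the coincidence classes are defined.

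Our contribution is this economy of proof. The content of Lemma \ref{key} is classical: see \cite[\S11]{MS} for smooth submanifolds and \cite[VIII.11]{D}, where Thom classes of topological submanifolds are treated by duality. Measuring a multiplicity with a transverse cell is also an old idea, which underlies the dual cells of \cite{BS}. The trace computation in Proposition \ref{trace} is the usual one for correspondences (cf. \cite[\S1.3]{K}).

Section \ref{conv} fixes the conventions. In Section \ref{dual} we recall the dualities and prove the lemma. The residue theorem follows in Section \ref{cur}. In Section \ref{coin} we apply the lemma to the graph and obtain the coincidence point theorem, making explicit an orientation sign in the local formula of \cite{BBIS} (Remark \ref{sign}). We end with the formula of Lefschetz.

\section{Conventions and notation}\label{conv}

Manifolds are oriented, second countable topological manifolds without boundary, and maps are continuous. Smoothness is assumed only where currents or Jacobians occur. A point is oriented positively. Charts are taken to be onto Euclidean space; any chart can be shrunk and stretched to be so, without being changed near a given point.

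Cohomology is singular, with coefficients in $\C$. For a closed set $K$ in an $m$-manifold $X$ we put $H^p_K(X)=H^p(X,X\ssm K)$ and say that its elements are \emph{supported on} $K$. Supports may be enlarged, and $j^*:H^p_K(X)\to H^p(X)$ forgets the support. We use the following standard facts (cf. \cite[Ch.3]{H}).

\begin{enumerate}
\item[(a)] If $U$ is an open neighborhood of $K$, then $H^p_K(X)\simeq H^p_K(U)$ by excision. If $K$ is a finite disjoint union of closed sets $K_\la$, then $H^p_K(X)=\bigoplus_\la H^p_{K_\la}(X)$. The cup product of classes supported on $K$ and on $L$ is supported on $K\cap L$.

\item[(b)] If $K$ is compact, evaluation on the orientation class in $H_m(X,X\ssm K)$ defines $\int_X:H^m_K(X)\to\C$. The integral is unchanged when $K$ is enlarged to another compact set, or when $X$ is replaced by an open neighborhood of $K$. Signs are as for differential forms, so that $\int_{X\times Y}a\times b=\int_Xa\cdot\int_Yb$.

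\item[(c)] The space $H^k_{\{0\}}(\R^k)$ is spanned by a class $e_k$ of integral $1$. If $B$ is a $k$-manifold and $h:B\to\R^k$ vanishes exactly at the point $o$, its local degree is
\[
\deg(h,o)=\int_Bh^*e_k.
\]
By naturality of the connecting homomorphism, this is the degree of $h/\Vert h\Vert$ on a small sphere around $o$.
\end{enumerate}

\section{Duality and transverse slices}\label{dual}

Throughout this section $X$ is a manifold of dimension $m=p+d$.

\subsection{Poincar\'e and Alexander dualities}

Let $\breve H_d(X)=H^d_c(X)^*$ be the Borel-Moore homology, which is $H_d(X)$ for compact $X$. For a compact set $K\subset X$ we write $H_d(K)$ for the dual of $\varinjlim H^d(U)$, where $U$ runs over the open neighborhoods of $K$. If $K$ is a manifold or a polyhedron, this is its ordinary homology \cite[VIII.6]{D}. Hence the notation agrees with that of \cite{BBIS}, where $K$ is assumed to be a subcomplex of a triangulation. For connected $K$ we have $H_0(K)=\C$.

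The duality theorems (\cite[Theorem 3.35]{H} and \cite[VIII.7.2]{D}, transposed) state that the following maps are isomorphisms\,:
\begin{align*}
P&:H^p(X)\longrightarrow\breve H_d(X),&\langle Pu,v\rangle&=\int_Xu\cp v\quad\text{for } v\in H^d_c(X),\\
A&:H^p_K(X)\longrightarrow H_d(K),&\langle Au,v\rangle&=\int_Uu\cp v\quad\text{for } v\in H^d(U).
\end{align*}
These are the left cap products with the fundamental class, as in \cite{BBIS}.

Suppose $K$ has finitely many components, with inclusions $i_\la:K_\la\to X$. By (a), a class $u\in H^p_K(X)$ splits as $\sum u_\la$ with $u_\la\in H^p_{K_\la}(X)$.

\begin{proposition}\label{sum}
The component of $Au$ in $H_d(K_\la)$ is $Au_\la$, and
\[
Pj^*u=\sum_\la(i_\la)_*Au_\la.
\]
\end{proposition}

\begin{proof}
The first assertion is the additivity of the integral. If $v\in H^d_L(X)$ with $L$ compact, then $u\cp v$ is supported on $K\cap L$. Enlarging the support to $L$, we see that its integral is $\langle Pj^*u,v\rangle$. Enlarging it to $K$ instead, we get $\langle Au,v\rangle=\sum\langle Au_\la,v\rangle$.
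\end{proof}

\subsection{Classes supported on a submanifold}

Now let $K\subset X$ be a compact connected oriented $d$-manifold, so that $H_d(K)=\C\cdot[K]$. A \emph{flat chart} for $K$ is a chart
\[
(s,t):Q\longrightarrow\R^p\times\R^d
\]
of $X$ such that $K\cap Q=\{s=0\}$ and $t$ restricts to a positive chart of $K$. Its \emph{center} $o$ is the point where $s$ and $t$ vanish. Its \emph{sign} $\eps$ is $1$ if it is a positive chart of $X$, and $-1$ otherwise.

\begin{lemma}\label{key}
Let $u\in H^p_K(X)$ and write $Au=c\,[K]$. Then in every flat chart
\[
u|_Q=\eps\,c\cdot s^*e_p\qquad\text{in}\ \ H^p_{K\cap Q}(Q).
\]
\end{lemma}

\begin{proof}
The projection $s:(Q,Q\ssm K)\to(\R^p,\R^p\ssm\{0\})$ is a homotopy equivalence of pairs. Hence $u|_Q=a\cdot s^*e_p$ for some number $a$.

Remove the compact set $\{\Vert s\Vert=1,\,t=0\}$ from $X$ to obtain an open neighborhood $U$ of $K$. The disk $E=\{\Vert s\Vert<1,\,t=0\}$ is closed in $U$, and it is the zero set of $t$ in the open subset $Q'=\{\Vert s\Vert<1\}$ of $U$. By excision, $t^*e_d\in H^d_E(Q')$ extends to a class $v\in H^d_E(U)$.

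Since $K\cap E=\{o\}$, both $v|_K$ and $u\cp v$ are supported at $o$, and their integrals may be computed inside $Q'$. Thus $\int_Kv=1$ and
\[
c=\langle Au,v\rangle=\int_Uu\cp v=a\int_{Q'}s^*e_p\cp t^*e_d=\eps\,a.\qedhere
\]
\end{proof}

A \emph{slice} of $K$ at $o$ is an oriented embedded open $p$-ball $B\subset X$ such that $B\cap K=\{o\}$ and $\deg(s|_{B\cap Q},o)=\eps$ for some flat chart with center $o$. Suppose $X$ and $K$ are smooth, and $B$ is a small ball transverse to $K$, oriented so that $B$ followed by $K$ gives the orientation of $X$. Then $B$ is a slice, because in a smooth flat chart $s|_B$ is a local diffeomorphism at $o$ of sign $\eps$.

\begin{corollary}\label{slice}
For $u\in H^p_K(X)$ and any slice $B$ of $K$, we have $Au=\left(\int_Bu\right)[K]$.
\end{corollary}

\begin{proof}
By the lemma, $\int_Bu=\eps\,c\deg(s|_{B\cap Q},o)=c$.
\end{proof}

\section{Residues of currents}\label{cur}

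Let $F:M\to W$ be a $C^\infty$ map of manifolds, with $\dim M=m$. A closed $p$-current $T$ on $W$ has a class $[T]$ in $H^p(W)$. If this class vanishes on the complement of a compact set $\tilde S$, the exact sequence of the pair gives $\vP_T\in H^p_{\tilde S}(W)$ with $j^*\vP_T=[T]$. Any such $\vP_T$ is called a \emph{Thom class} of $T$ along $\tilde S$.

Assume that $S=F^{-1}\tilde S$ is compact, with finitely many components $S_\la$. As in \cite[Subsection 3.2]{BBIS}, the intersection product is $M\cdot_FT=PF^*[T]$, and the \emph{residue} $\Res(F^*\vP_T,S_\la)$ is the component of $AF^*\vP_T$ in $H_{m-p}(S_\la)$. The following contains \cite[Theorems 3.12 and 3.17]{BBIS}.

\begin{theorem}\label{residue}
{\rm (1)} We have
\[
M\cdot_FT=\sum_\la(i_\la)_*\Res(F^*\vP_T,S_\la)\qquad\text{in}\ \ \breve H_{m-p}(M).
\]
{\rm (2)} Suppose $S_\la$ is an oriented $(m-p)$-manifold with a slice $B$ which meets $S$ only at $o$. Then
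\[
\Res(F^*\vP_T,S_\la)=\Res((F|_B)^*\vP_T,o)\cdot[S_\la].
\]
\end{theorem}

\begin{proof}
Put $u=F^*\vP_T$. Then (1) is Proposition \ref{sum}. The residue on the right in (2) is by definition $\int_Bu=\int_Bu_\la$, so (2) is Corollary \ref{slice} for $u_\la$.
\end{proof}

\section{The coincidence point theorem}\label{coin}

\subsection{Global and local coincidence classes}

Let $f,g:M\to N$ be maps between connected manifolds of dimensions $m\ge n$, with $M$ compact, and put $d=m-n$. Give $W=M\times N$ the product orientation and orient the graph $\vG$ of $g$ by its projection to $M$. We set
\[
\vP=A^{-1}[\vG]\in H^n_\vG(W),\qquad\eta=j^*\vP\in H^n(W).
\]
By Proposition \ref{sum}, $\eta$ is the Poincar\'e dual of $\vG$ in $W$. With $\tilde f(x)=(x,f(x))$, the coincidence set is $S=\Coin(f,g)=\tilde f^{-1}\vG$. We assume that it has finitely many components $S_\la$.

\begin{definition}[{\cite[Definitions 4.1 and 4.2]{BBIS}}]
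The \emph{global coincidence class} is $\vL(f,g)=P\tilde f^*\eta\in H_d(M)$. The \emph{local coincidence class} $\vL(f,g;S_\la)$ is the component of $A\tilde f^*\vP$ in $H_d(S_\la)$.
\end{definition}

Around a point of $S$ and its image, choose positive charts $U\simeq\R^m$ and $V\simeq\R^n$ with $f(U)\cup g(U)\subset V$. We then have the difference $g-f:U\to\R^n$, whose zero set is $S\cap U$.

\begin{proposition}\label{local}
We have $(\tilde f^*\vP)|_U=(-1)^{nd}(g-f)^*e_n$ in $H^n_{S\cap U}(U)$.
\end{proposition}

\begin{proof}
The functions $s=g(x)-y$ and $t=x$ form a flat chart for $\vG$ on $Q=U\times V$. The homeomorphisms $(x,y)\mapsto(\tau g(x)-y,x)$, $0\le\tau\le1$, join it to the linear map $(x,y)\mapsto(-y,x)$, so its sign is $(-1)^{n+mn}=(-1)^{nd}$. Lemma \ref{key} with $c=1$ gives $\vP|_Q=(-1)^{nd}s^*e_n$. Finally $s\circ\tilde f=g-f$.
\end{proof}

We now obtain the general coincidence point theorem with its local terms \cite[Theorem 4.4, Propositions 4.5 and 4.8]{BBIS}.

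\begin{theorem}\label{main}
{\rm (1)} We have
\[
\vL(f,g)=\sum_\la(i_\la)_*\vL(f,g;S_\la)\qquad\text{in}\ \ H_{m-n}(M).
\]
{\rm (2)} If $S_\la$ is an oriented $(m-n)$-manifold and $B$ is a small slice of it at $o$, then
\[
\vL(f,g;S_\la)=(-1)^{n(m-n)}\deg((g-f)|_B,o)\cdot[S_\la].
\]
In particular, if $m=n$, the index of an isolated coincidence point $o$ is $\vL(f,g;o)=\deg(g-f,o)$.
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{sum} for $u=\tilde f^*\vP$. For (2), take $B$ so small that it lies in a chart $U$ as above and meets $S$ only at $o$. By Corollary \ref{slice} the coefficient of $[S_\la]$ is $\int_Bu_\la=\int_Bu$. By Proposition \ref{local} this equals $(-1)^{nd}\int_B(g-f)^*e_n$, and the last integral is the local degree.
\end{proof}

\begin{remark}\label{sign}
1. The formula in \cite[Proposition 4.8]{BBIS} has no factor $(-1)^{n(m-n)}$. It follows from (2) in that form if the ball is oriented so that $S_\la$ followed by $B$ gives the orientation of $M$. With the opposite order, which is ours and that of \cite[Theorem 3.17]{BBIS}, the factor is necessary. For example, let $M=\R^2/\Z^2$, $N=\R/\Z$, $f=0$ and $g(x)=x_1$. Orient $S=\{x_1=0\}$ by $x_2$ and $B$ by $x_1$. The local degree is $1$, whereas $\eta=[dy-dx_1]$ and so $\vL(f,g)=P[-dx_1]=-[S]$. The same factor occurs in the comparison of global classes in \cite[Section 5]{BS}.
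\smallskip

\noindent
2. The argument also applies to the components considered in \cite{BS}, namely oriented pseudo-manifolds $K$ of dimension $d$. There $Au=\sum c_i[K_i]$, the $K_i$ being the irreducible components. For a flat chart centered inside a $d$-simplex of $K_i$, the class $v$ in the proof of Lemma \ref{key} satisfies $\langle Au,v\rangle=c_i$, and the rest is unchanged. Thus (2) holds with one term for each $K_i$.
\end{remark}

\subsection{The formula of Lefschetz}

Suppose now that $m=n$ and that $N$ is also compact, so that $\vL(f,g)$ is the number $\int_M\tilde f^*\eta$. Let $g_!:H^q(M)\to H^q(N)$ be the transpose of $g^*$ under Poincar\'e duality\,:
\[
\int_Ng_!a\cp b=\int_Ma\cp g^*b\qquad\text{for all}\ \ b\in H^{m-q}(N).
\]
The \emph{Lefschetz coincidence number} is
\[
L(f,g)=\sum_{q=0}^m(-1)^q\tr\bigl(f^*g_!:H^q(M)\to H^q(M)\bigr).
\]

\begin{proposition}\label{trace}
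We have $\vL(f,g)=L(f,g)$.
\end{proposition}

\begin{proof}
By the K\"unneth formula $H^*(W)=H^*(M)\otimes H^*(N)$, we may write $\eta=\sum a_i\times b_i$ with $a_i\in H^{m-q_i}(M)$ and $b_i\in H^{q_i}(N)$. For $a\in H^q(M)$ and $b\in H^{m-q}(N)$,
\begin{align*}
\int_Ma\cp g^*b&=\int_\vG a\times b=\int_W\eta\cp(a\times b)\\
&=(-1)^q\sum_{q_i=q}\int_Ma_i\cp a\cdot\int_Nb_i\cp b,
\end{align*}
the other terms being zero for reasons of degree. This determines $g_!a$, and applying $f^*$ we get
\[
(-1)^qf^*g_!a=\sum_{q_i=q}\Bigl(\int_Ma_i\cp a\Bigr)f^*b_i.
\]
A linear map of the form $a\mapsto\ell(a)w$ has trace $\ell(w)$. Hence
\[
L(f,g)=\sum_i\int_Ma_i\cp f^*b_i=\int_M\tilde f^*\eta.\qedhere
\]
\end{proof}

Theorem \ref{main} and Proposition \ref{trace} together give \cite[Theorem 4.11 and Corollary 4.12]{BBIS}\,:

\begin{theorem}\label{lef}
Let $f,g:M\to N$ be continuous maps between compact connected oriented manifolds of equal dimension. If $\Coin(f,g)$ has finitely many components $S_\la$, then
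\[
L(f,g)=\sum_\la\vL(f,g;S_\la).
\]
If $\Coin(f,g)$ is finite, then
\[
L(f,g)=\sum_{o\in\Coin(f,g)}\deg(g-f,o).
\]
\end{theorem}

\begin{remark}
1. Suppose the maps are smooth and the difference $J_g(o)-J_f(o)$ of the Jacobian matrices is invertible. Then $g-f$ is a local diffeomorphism at $o$, and the term at $o$ is $\sgn\det(J_g(o)-J_f(o))$.
\smallskip

\noindent
2. Connectedness is not essential in Theorem \ref{lef}. Both sides are additive over the components of $M$, and a component which $f$ and $g$ send to different components of $N$ contributes zero to each side.
\end{remark}

\end{document}
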